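\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathbb H}
\newcommand{\CAT}{\operatorname{CAT}(0)}
\newcommand{\Hess}{\operatorname{Hess}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Denjoy--Wolff in nonpositive curvature]{The Denjoy--Wolff Theorem in spaces of nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the proper $\CAT$ spaces in which the Denjoy--Wolff theorem holds for nonexpansive maps: they are exactly the visibility spaces. In any proper $\CAT$ space, we prove that every accumulation point of an unbounded orbit is the center of a family of invariant horoballs, so that the limit set has angular diameter at most $\pi/2$. Conversely, the closure of every Tits-connected set of diameter at most $\pi/2$ is a limit set.

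The same sets occur for isometries after adding one dimension. In particular, a parabolic isometry of a real analytic Hadamard manifold with curvature in $[-1,0]$ need not have convergent orbits. This happens in dimension three and in no lower dimension, and every finite dimensional continuum is homeomorphic to the limit set of such an isometry.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of the results}

By the theorem of Denjoy and Wolff, the iterates of a fixed point free holomorphic self-map of the disc converge to a point of the unit circle. Beardon \cite{Be1,Be2} observed that this is a theorem about maps which do not increase the hyperbolic distance, and that it survives in variable curvature. Call a self-map of a metric space {\sl nonexpansive} if it is $1$-Lipschitz. A $\CAT$ space $X$ is a {\sl visibility space} if any two distinct points of its visual boundary $\partial X$ are the endpoints of a geodesic line \cite{EO}. The following result goes back to Beardon, and in this generality it follows from work of Karlsson \cite{Ka1,Ka2}.

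\begin{theorem}[Beardon, Karlsson]\label{Thm:BK}
Let $X$ be a proper $\CAT$ visibility space and let $f:X\to X$ be nonexpansive and without fixed points. Then the iterates of $f$ converge to a point of $\partial X$.
\end{theorem}

This paper is concerned with what happens without visibility. Which nonpositively curved spaces satisfy the conclusion of Theorem~\ref{Thm:BK}? In the others, where can an orbit accumulate? Do at least the orbits of an isometry converge?

There are several partial answers. In any proper $\CAT$ space, an orbit which escapes with positive linear speed converges \cite{KM}. An arbitrary unbounded orbit has {\sl some} accumulation point which makes an angle at most $\pi/2$ with all the others \cite{Ka2}. Bauschke, Dao and Moursi \cite{BDM} conjectured that in Euclidean space the orbits always converge in direction, and Ryu \cite{Ryu} gave a counterexample. For isometries, convergence holds in visibility manifolds \cite{EO}, and much is known in general about the fixed points at infinity \cite{BGS,FNS}. To our knowledge, however, the three questions above have not been answered.

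Throughout, $X$ is a proper $\CAT$ space, and $\overline X=X\cup\partial X$ carries the cone topology.

\begin{definition}
Let $f:X\to X$ be nonexpansive and without fixed points. The {\sl limit set} $L(f)\subset\partial X$ is the set of cluster points of an orbit of $f$; it does not depend on the orbit. If $L(f)$ is a single point, we call it the {\sl Denjoy--Wolff point} of $f$. The space $X$ has the {\sl Denjoy--Wolff Property} if every such map has a Denjoy--Wolff point.
\end{definition}

If $\phi:X\to(0,+\infty)$ is continuous and convex, the warped product $X\times_\phi\R$ is again a proper $\CAT$ space (see Subsection~\ref{sub:warped}). Its {\sl unit translation} $(x,s)\mapsto(x,s+1)$ is an isometry without fixed points. Our main result is the following.

\begin{theorem}\label{Thm:main}
Let $X$ be a proper $\CAT$ space. The following are equivalent:
\begin{enumerate}
\item $X$ has the Denjoy--Wolff Property;
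\item for every continuous convex $\phi:X\to(0,+\infty)$, the unit translation of $X\times_\phi\R$ has a Denjoy--Wolff point;
\item the closure of each horoball of $X$ contains exactly one point of $\partial X$;
\item $X$ is a visibility space.
\end{enumerate}
\end{theorem}

The equivalence of (3) and (4) is classical, and Theorem~\ref{Thm:BK} says that (4) implies (1). The new content is that (1) implies (4), and that (2) is equivalent to the other conditions. No flat is assumed to exist in $X$, and no group acts on it. For comparison, Benini and Bracci \cite{BB} characterized the Denjoy--Wolff Property for holomorphic self-maps of simply connected plane domains by the analogue of (3), and in that setting visibility is not necessary.

A proper cocompact $\CAT$ space is a visibility space if and only if it is Gromov hyperbolic \cite[Proposition~III.H.1.4]{BH}. Hence:

\begin{corollary}
A proper cocompact $\CAT$ space has the Denjoy--Wolff Property if and only if it is Gromov hyperbolic.
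\end{corollary}

Theorem~\ref{Thm:main} is deduced from two results on limit sets. We write $b_\xi$ for the Busemann function of $\xi\in\partial X$ and $\angle$ for the angle metric on $\partial X$. A continuum is a nonempty compact connected metrizable space. The first result extends Wolff's lemma from some accumulation point to all of them.

\begin{theorem}\label{Thm:Wolff}
Let $f:X\to X$ be nonexpansive and without fixed points. Then
\[
b_\xi(f(x))\le b_\xi(x)\qquad\text{for all $x\in X$ and all $\xi\in L(f)$.}
\]
Consequently, $L(f)$ is a continuum and $\angle(\xi,\eta)\le\pi/2$ for all $\xi,\eta\in L(f)$.
\end{theorem}

For isometries this is well known, because an isometry fixing $\xi$ changes $b_\xi$ by a constant. Euclidean counterparts appear in \cite{Ryu}. The second result goes in the opposite direction.

\begin{theorem}\label{Thm:real}
Let $S\subset\partial X$ be nonempty, connected for the angle metric, and of angular diameter at most $\pi/2$. Let $L$ be the closure of $S$ in the cone topology. Then:
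\begin{enumerate}
\item there is a nonexpansive map $f:X\to X$ without fixed points such that $L(f)=L$;
\item there is a continuous convex $\phi:X\to(0,+\infty)$ such that the unit translation $g$ of $X\times_\phi\R$ is parabolic and $L(g)=L(g^{-1})=L$.
\end{enumerate}
\end{theorem}

Here {\sl parabolic} means that the displacement function does not attain its infimum, and $X$ is identified with $X\times\{0\}$.

When the angle metric induces the cone topology, Theorems~\ref{Thm:Wolff} and~\ref{Thm:real} describe all limit sets. For instance, {\sl the limit sets of nonexpansive maps of $\R^m$ are exactly the continua in $S^{m-1}$ of angular diameter at most $\pi/2$}. When the two topologies differ, we do not obtain a complete description. Example~\ref{Ex:latitude} shows that the necessary conditions of Theorem~\ref{Thm:Wolff} are then not always sufficient.

Finally, we answer the question on isometries.

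\begin{theorem}\label{Thm:iso}
\leavevmode
\begin{enumerate}
\item Every continuum in $S^{m-1}$ of angular diameter at most $\pi/2$ is homeomorphic to the limit set of a parabolic isometry of a real analytic Hadamard manifold of dimension $m+1$ with sectional curvature in $[-1,0]$. In particular, orbits of isometries need not converge in dimension three, and every finite dimensional continuum occurs in some dimension.
\item A topological space is homeomorphic to the limit set of a fixed point free isometry of a proper $\CAT$ space if and only if it is a continuum.
\item Every fixed point free isometry of a Hadamard surface has a Denjoy--Wolff point.
\end{enumerate}
\end{theorem}

\section{Preliminary results}

\subsection{The visual boundary and Busemann functions}
We refer to \cite[Part~II]{BH} for the facts recalled here. Fix a base point $o\in X$. The space $\overline X$ is compact and metrizable. For $x\in X$ and $\xi\in\partial X$, let $t\mapsto x_\xi(t)$ be the unit speed ray from $x$ to $\xi$. For each $t\ge 0$, the map $x\mapsto x_\xi(t)$ is nonexpansive. If two sequences stay at bounded distance and one of them converges to $\xi\in\partial X$, then so does the other.

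The Busemann function
\[
b_\xi(x):=\lim_{t\to+\infty}\big[d(x,o_\xi(t))-t\big]
\]
is convex and $1$-Lipschitz, vanishes at $o$, and satisfies $b_\xi(x_\xi(t))=b_\xi(x)-t$. Its sublevel sets are the {\sl horoballs} centered at $\xi$. Nearest points in closed convex sets are unique, so $x_\xi(t)$ is the nearest point projection of $x$ onto the horoball $\{b_\xi\le b_\xi(x)-t\}$.

By \cite[Theorem~II.8.13]{BH}, $b_\xi$ depends continuously on $\xi$ for locally uniform convergence, and
\begin{equation}\label{Eq:horo}
x_n\to\xi\quad\Longrightarrow\quad d(\cdot,x_n)-d(o,x_n)\to b_\xi .
\end{equation}

The next lemma is how we locate the cluster points of a sequence.

\begin{lemma}\label{Lem:locate}
Let $x_n\in X$ and $\zeta_n\in\partial X$ satisfy
\[
d(o,x_n)\to+\infty,\qquad \frac{b_{\zeta_n}(x_n)}{d(o,x_n)}\to-1 .
\]
Then $\{x_n\}$ and $\{\zeta_n\}$ have the same cluster points in $\overline X$.
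\end{lemma}

\begin{proof}
By compactness, it suffices to show that if $x_n\to\eta$ and $\zeta_n\to\zeta$, then $\eta=\zeta$. Fix $r>0$, and let $p_n$ be the point of the segment $[o,x_n]$ at distance $r$ from $o$. Then $p_n\to o_\eta(r)$. By convexity,
\[
b_{\zeta_n}(p_n)\le r\,\frac{b_{\zeta_n}(x_n)}{d(o,x_n)},
\]
and in the limit $b_\zeta(o_\eta(r))\le-r$. Thus $o_\eta(r)$ is a point of $\{b_\zeta\le-r\}$ nearest to $o$, and so it equals $o_\zeta(r)$. Since $r$ is arbitrary, $\eta=\zeta$.
\end{proof}

\subsection{Angles and horoballs}
Let $\angle_p(\xi,\eta)$ be the Alexandrov angle at $p$ between the rays to $\xi$ and $\eta$. The angle metric is
\[
\angle(\xi,\eta):=\sup_{p\in X}\angle_p(\xi,\eta),
\]
and the Tits metric is the associated length metric. The endpoints of a geodesic line make the angle $\pi$. Two distinct points of $\partial X$ which are not the endpoints of a line are joined by a geodesic segment for the Tits metric \cite[Proposition~II.9.21]{BH}.

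The following lemma is standard. We include the short proof.

\begin{lemma}\label{Lem:angle}
For all $\xi,\eta\in\partial X$, $x\in X$ and $t\ge0$,
\begin{equation}\label{Eq:slope}
b_\xi(x_\eta(t))\le b_\xi(x)-t\cos\angle(\xi,\eta).
\end{equation}
Moreover, $\eta$ lies in the closure of a given horoball centered at $\xi$ if and only if $\angle(\xi,\eta)\le\pi/2$.
\end{lemma}

\begin{proof}
Let $p\in X$ and $\alpha:=\angle_p(\xi,\eta)$. We claim that the convex function $s\mapsto b_\xi(p_\eta(s))$ has right derivative $-\cos\alpha$ at $0$.

The $\CAT$ law of cosines gives $d(p_\eta(s),p_\xi(T))\ge T-s\cos\alpha$. Letting $T\to+\infty$, we get
\[
b_\xi(p_\eta(s))\ge b_\xi(p)-s\cos\alpha .
\]
On the other hand,
\[
b_\xi(p_\eta(s))\le b_\xi(p)-1+d(p_\eta(s),p_\xi(1))=b_\xi(p)-s\cos\alpha+o(s)
\]
by the first variation formula \cite[Corollary~II.3.6]{BH}. This proves the claim. Applying it at each point of the ray $x_\eta$ and integrating gives \eqref{Eq:slope}.

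If $\angle(\xi,\eta)\le\pi/2$, then by \eqref{Eq:slope} a ray to $\eta$ which starts in the horoball stays there. Conversely, suppose that $x_n\to\eta$ and $b_\xi(x_n)\le M$. For any $p\in X$, the function $b_\xi$ is at most $\max\{M,b_\xi(p)\}$ on $[p,x_n]$, hence on the ray $p_\eta$. Being convex and bounded above, it is non-increasing on this ray. By the claim, $\angle_p(\xi,\eta)\le\pi/2$.
\end{proof}

\subsection{Limit sets and the escape rate}\label{sub:limit}
Let $f:X\to X$ be nonexpansive and without fixed points, and set
\[
x_n:=f^n(o),\qquad a_n:=d(o,x_n).
\]
The orbit $\{x_n\}$ is unbounded. Otherwise the unique minimum point of $y\mapsto\limsup_n d(y,x_n)^2$ would be fixed by $f$. By Ca\l ka's theorem \cite{Ca}, an orbit of a nonexpansive map of a proper metric space which has a bounded subsequence is bounded. Hence $a_n\to+\infty$.

Any two orbits stay at bounded distance, so $L(f)$ is a nonempty compact subset of $\partial X$ which does not depend on the orbit. Since $d(x_n,x_{n+1})\le a_1$, the distance between $x_n$ and $x_{n+1}$ tends to $0$ in any metric defining the topology of $\overline X$. Therefore $L(f)$ is connected.

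The sequence $\{a_n\}$ is subadditive, and the {\sl escape rate} of $f$ is $\tau(f):=\lim_n a_n/n$. Karlsson and Margulis \cite{KM} proved that if $\tau(f)>0$, there is $\xi\in\partial X$ with $d(x_n,o_\xi(n\tau(f)))=o(n)$. In particular,
\begin{equation}\label{Eq:KM}
\tau(f)>0\quad\Longrightarrow\quad\text{$L(f)$ is a single point.}
\end{equation}

Suppose now that $g$ is an isometry which fixes $\xi\in\partial X$. Then $b_\xi\circ g-b_\xi$ is a constant $c$, and $n|c|\le d(o,g^n(o))$. Thus
\begin{equation}\label{Eq:character}
g(\xi)=\xi,\quad \tau(g)=0\quad\Longrightarrow\quad b_\xi\circ g=b_\xi .
\end{equation}

\subsection{Warped products}\label{sub:warped}
Let $\phi:X\to(0,+\infty)$ be continuous and convex. The warped product $Y=X\times_\phi\R$ is the set $X\times\R$ with the length metric in which a Lipschitz curve $t\mapsto(x(t),s(t))$ has length
\[
\int\sqrt{|\dot x|^2+\phi(x)^2\dot s^2}\,dt .
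\]
It is a $\CAT$ space, by Bishop and O'Neill \cite{BO} in the smooth case and by Alexander and Bishop \cite{AB} in general. It is proper, because $\phi$ is bounded above and away from zero on bounded sets.

The projection $Y\to X$ is $1$-Lipschitz. Each slice $X\times\{s\}$ is a convex isometric copy of $X$. We identify $X$ with $X\times\{0\}$, so that $\overline X$ is a closed subspace of $\overline Y$. The translations $g_s(x,t):=(x,t+s)$ and the reflection $(x,t)\mapsto(x,-t)$ are isometries, and $g_s$ moves $(x,t)$ by at most $|s|\phi(x)$.

\section{Invariant horoballs and proof of Theorem~\ref{Thm:main}}

The usual proof of Wolff's lemma in metric spaces \cite{Be1,Ka1} works along times at which $a_n$ has not decreased. An arbitrary point of $L(f)$ need not be approached along such times. We first allow $f$ to increase the Busemann function by a bounded amount, and then show that this amount is additive under iteration.

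For $\xi\in\partial X$ and a nonexpansive map $f$, let
\[
c_\xi(f):=\sup_{x\in X}\big[b_\xi(f(x))-b_\xi(x)\big].
\]
The next lemma is an analogue of the chain rule for angular derivatives. Related metric forms of Julia's lemma in Gromov hyperbolic spaces are in \cite{AFGG}.

\begin{lemma}\label{Lem:chain}
If $c_\xi(f)<+\infty$, then $c_\xi(f^k)=k\,c_\xi(f)$ for every $k\ge1$.
\end{lemma}

\begin{proof}
Write $b=b_\xi$. If $\gamma:[0,+\infty)\to X$ is $1$-Lipschitz, then $t\mapsto b(\gamma(t))+t$ is non-decreasing. Let $e(\gamma)\in(-\infty,+\infty]$ be its limit. We claim that
\begin{equation}\label{Eq:e}
e(\gamma)<+\infty\quad\Longrightarrow\quad e(f\circ\gamma)=e(\gamma)+c_\xi(f).
\end{equation}
The inequality $\le$ follows from the definition of $c_\xi(f)$.

For the other one, note that
\[
t-e(\gamma)\le-b(\gamma(t))\le d(o,\gamma(t))\le t+d(o,\gamma(0)).
\]
By Lemma~\ref{Lem:locate}, $\gamma(t)\to\xi$. Fix $x\in X$ and $s\ge0$. By \eqref{Eq:horo},
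\[
d(x,\gamma(t))-d(\gamma(s),\gamma(t))\to b(x)-b(\gamma(s))\qquad(t\to+\infty).
\]
Since $d(\gamma(s),\gamma(t))\le t-s$ for $t\ge s$, we obtain
\[
\limsup_{t\to+\infty}\big[d(x,\gamma(t))-t\big]\le b(x)-b(\gamma(s))-s .
\]
Letting $s\to+\infty$, the right hand side tends to $b(x)-e(\gamma)$. Now $b\circ f$ is $1$-Lipschitz, so
\[
b(f(\gamma(t)))+t\ge b(f(x))-\big[d(x,\gamma(t))-t\big].
\]
Hence $e(f\circ\gamma)\ge e(\gamma)+b(f(x))-b(x)$. Taking the supremum over $x$ proves \eqref{Eq:e}.

Let $\gamma=o_\xi$, so that $e(\gamma)=0$. Applying \eqref{Eq:e} $k$ times gives $e(f^k\circ\gamma)=k\,c_\xi(f)$. Since $c_\xi(f^k)\le k\,c_\xi(f)<+\infty$, we may also apply \eqref{Eq:e} once to the map $f^k$. This gives $e(f^k\circ\gamma)=c_\xi(f^k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Wolff}]
We use the notation of Subsection~\ref{sub:limit}. Let $x_{n_j}\to\xi\in L(f)$ and fix $k\ge1$. We have $d(x_{n_j-k},x_{n_j})\le a_k$, so $x_{n_j-k}\to\xi$ as well. For every $y\in X$,
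\[
d(f^k(y),x_{n_j})-a_{n_j}\le\big[d(y,x_{n_j-k})-a_{n_j-k}\big]+a_{n_j-k}-a_{n_j}.
\]
By \eqref{Eq:horo},
\begin{equation}\label{Eq:c}
c_\xi(f^k)\le\liminf_{j\to\infty}\,(a_{n_j-k}-a_{n_j})\le a_k .
\end{equation}

If $\tau(f)=0$, then Lemma~\ref{Lem:chain} and \eqref{Eq:c} give $c_\xi(f)\le a_k/k$ for all $k$, and so $c_\xi(f)\le0$. If $\tau(f)>0$, then the whole orbit converges to $\xi$ by \eqref{Eq:KM}. We can then choose the $n_j$ so that $a_{n_j-1}\le a_{n_j}$, and \eqref{Eq:c} with $k=1$ gives $c_\xi(f)\le0$.

In both cases $b_\xi\circ f\le b_\xi$. Thus the orbit of $o$ lies in the horoball $\{b_\xi\le0\}$, and Lemma~\ref{Lem:angle} shows that $\angle(\xi,\eta)\le\pi/2$ for all $\eta\in L(f)$. We saw in Subsection~\ref{sub:limit} that $L(f)$ is a continuum.
\end{proof}

We can now prove the main result. The proof uses Theorem~\ref{Thm:real}, which is established independently in Section~\ref{Sec:examples}.

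\begin{proof}[Proof of Theorem~\ref{Thm:main}]
If (4) holds, distinct points of $\partial X$ make the angle $\pi$, and (3) follows from Lemma~\ref{Lem:angle}. If (3) holds, then (1) follows from Theorem~\ref{Thm:Wolff}, since each orbit stays in a horoball.

Suppose that (4) fails. Then $\partial X$ contains a nontrivial Tits geodesic segment. A subsegment $S$ of positive length at most $\pi/2$ satisfies the hypotheses of Theorem~\ref{Thm:real} and has more than one point. Hence both (1) and (2) fail.

It remains to show that (4) implies (2). Let $Y=X\times_\phi\R$ and $g=g_1$. By \eqref{Eq:KM} we may assume $\tau(g)=0$. Then $\tau(g_s)=0$ for every $s\neq0$.

Let $\xi\in L(g)\subset\partial Y$. Each $g_s$ moves the points $g^n(o)$ by a bounded amount, so it fixes $\xi$. By \eqref{Eq:character}, $b_\xi(x,s)$ does not depend on $s$. Let $\gamma$ be the projection to $X$ of the ray from $o$ to $\xi$. Then $d(o,\gamma(t))\le t$ and $b_\xi(\gamma(t))=-t$. By uniqueness of nearest points, $\gamma$ is the ray itself. Therefore $L(g)\subset\partial X$.

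Two distinct points of $L(g)$ would be the endpoints of a line in $X$, hence in $Y$, and would make the angle $\pi$. This contradicts Theorem~\ref{Thm:Wolff} applied to $Y$. So $L(g)$ is a single point.
\end{proof}

\section{Prescribed limit sets: construction of examples}\label{Sec:examples}

Let $S$ and $L$ be as in Theorem~\ref{Thm:real}. Choose a countable subset of $S$ which is dense for the cone topology, and list it in a sequence in which each point appears infinitely often. Since $S$ is connected for the angle metric, its $j$-th and $(j+1)$-th terms can be joined by a finite chain in $S$ with angular steps less than $1/j$. Concatenating these chains, we get a sequence $\{\xi_k\}_{k\ge1}$ such that
\begin{itemize}
\item $\angle(\xi_j,\xi_k)\le\pi/2$ for all $j,k$;
\item $\theta_k:=\angle(\xi_{k-1},\xi_k)\to0$;
\item the set of cluster points of $\{\xi_k\}$ in the cone topology is $L$.
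\end{itemize}
Write $b_k:=b_{\xi_k}$. By \eqref{Eq:slope}, we have the following property.

\smallskip
\noindent$(*)$ {\sl Moving a distance $t$ towards $\xi_j$ increases none of the functions $b_k$. It decreases $b_j$ by $t$, and $b_k$ by at least $t\cos\angle(\xi_j,\xi_k)$.}
\smallskip

Both constructions let the functions $b_k$ take over one after the other, on widely separated scales. In Euclidean space, oscillating trajectories of convex functions are constructed in \cite{Ryu,BP}. Here $(*)$ takes the place of linear coordinates. We use repeatedly the inequality $\sum_{j=1}^m j!\le2\,m!$.

\subsection{Nonexpansive maps: proof of Theorem~\ref{Thm:real}(1)}
Set
\[
N_0:=1,\qquad N_k:=2^k\,k!\,N_{k-1},\qquad \epsilon_k:=\frac{k!}{N_k}=\frac{2^{-k}}{N_{k-1}},
\]
and let $H_k:=\{b_k\le-k!\}$. Let $P_k:X\to X$ move each point towards $H_k$ by at most $\epsilon_k$, that is,
\[
P_k(x):=x_{\xi_k}(h_k(x)),\qquad h_k(x):=\min\big\{\epsilon_k,\ \max\{0,\,b_k(x)+k!\}\big\}.
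\]

\begin{lemma}
Each $P_k$ is nonexpansive.
\end{lemma}

\begin{proof}
Let $x,y\in X$ with $h_k(x)\le h_k(y)$. Put $x':=P_k(x)$ and $y':=y_{\xi_k}(h_k(x))$, so that $d(x',y')\le d(x,y)$. If $h_k(x)=h_k(y)$, then $y'=P_k(y)$ and there is nothing more to prove.

Otherwise $h_k(x)<\epsilon_k$, and so $x'\in H_k$. The point $P_k(y)$ lies on the segment from $y'$ to its nearest point projection $y''$ on $H_k$. This projection is nonexpansive and fixes $x'$, so $d(x',y'')\le d(x',y')$. By convexity of the distance, $d(x',P_k(y))\le d(x',y')$.
\end{proof}

Since $\sum_k\epsilon_k<+\infty$, the limit
\[
f:=\lim_{m\to\infty}P_m\circ\dots\circ P_1
\]
exists uniformly on $X$ and is nonexpansive. Let $x_n:=f^n(o)$ and $a_n:=d(o,x_n)$.

Fix $n$. The point $x_n$ is reached from $o$ by a countable succession of moves, in which each $P_j$ is applied $n$ times. Let $s_j$ be the total length of the moves made by $P_j$. By $(*)$, no function $b_j$ ever increases along the way. Each application of $P_j$ either lowers $b_j$ by $\epsilon_j$ or ends in $H_j$, and a move of positive length made by $P_j$ never takes $b_j$ below $-j!$. Therefore
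\begin{equation}\label{Eq:s}
s_j\le\min\{j!,\,n\epsilon_j\}\le-b_j(x_n).
\end{equation}

Let $k=k(n)$ be defined by $N_{k-1}<n\le N_k$, and assume $k\ge4$. By \eqref{Eq:s},
\[
a_n\ge-b_{k-1}(x_n)\ge(k-1)!\,.
\]
In particular, the orbit is unbounded and $f$ has no fixed point. Again by \eqref{Eq:s},
\[
\sum_{j\le k-2}s_j+\sum_{j>k}s_j\le2(k-2)!+N_k\sum_{j>k}\epsilon_j\le3(k-2)!\le\frac{3a_n}{k-1}.
\]
Since $a_n\le\sum_js_j$, it follows that $s_{k-1}+s_k\ge\big(1-\frac3{k-1}\big)a_n$. By $(*)$,
\[
a_n\ge-b_k(x_n)\ge s_k+s_{k-1}\cos\theta_k\ge\Big(1-\frac3{k-1}\Big)a_n\cos\theta_k .
\]
Thus $b_{k(n)}(x_n)/a_n\to-1$. By Lemma~\ref{Lem:locate}, $\{x_n\}$ and $\{\xi_{k(n)}\}$ have the same cluster points. As $k(n)$ tends to infinity and takes every positive integer value, $L(f)=L$.\qed

\subsection{Isometries: proof of Theorem~\ref{Thm:real}(2)}
Set $\lambda_k:=(k!)^2$ and
\begin{equation}\label{Eq:phi}
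\phi(x):=\sum_{k\ge1}2^{-k}\exp\Big(\frac{b_k(x)}{k!}-\lambda_k\Big).
\end{equation}
Since $|b_k(x)|\le d(o,x)$, the series converges locally uniformly. So $\phi$ is positive, continuous and convex. Let $Y=X\times_\phi\R$, let $g$ be its unit translation, and put $\ell_n:=d(o,g^n(o))$.

We shall find points $y_n\in X$ at which $g^n$ has displacement at most $1$, and show that passing through $y_n$ is almost the shortest way from $o$ to $g^n(o)$.

For large $n$, put $\lambda:=\log n$ and define $k=k(n)$ by $\lambda_k\le\lambda<\lambda_{k+1}$. Let
\[
t_j:=j!\,(\lambda-\lambda_j)\quad(j\le k),\qquad T=T_n:=\max\{t_{k-1},t_k\}.
\]
Choose $i=i(n)\in\{k-1,k\}$ with $t_i=T$, and let $i'$ be the other of these two indices. Since $\lambda_{k-1}\le\lambda/4$, we have $T\ge\frac34\lambda\,(k-1)!$. Hence
\begin{equation}\label{Eq:T}
\sum_{j\le k-2}t_j\le2\lambda\,(k-2)!\le\frac{3T}{k-1},\qquad k!\le2\sqrt T .
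\end{equation}
In what follows, $o(1)$ denotes a quantity tending to $0$ as $n\to\infty$.

\smallskip
{\sl Step 1: the points $y_n$.}
Starting from $o$, move a distance $T$ towards $\xi_i$. Then move a distance $T(1-\cos\theta_k)$ towards $\xi_{i'}$. Finally, for each $j\le k-2$ in turn, move a distance $t_j$ towards $\xi_j$. Call the endpoint $y_n$. By $(*)$,
\[
b_j(y_n)\le-t_j\quad(j\le k),\qquad b_j(y_n)\le0\quad(j>k).
\]
So at $y_n$ every exponent in \eqref{Eq:phi} is at most $-\lambda$. Together with \eqref{Eq:T}, this gives
\begin{equation}\label{Eq:y}
\phi(y_n)\le\frac1n,\qquad T\le-b_i(y_n)\le d(o,y_n)\le(1+o(1))T .
\end{equation}
In particular, $\inf\phi=0$. Hence the displacement of $g$ has infimum $0$, which is not attained, and $g$ is parabolic. Moreover, $d(y_n,g^n(y_n))\le1$, and so
\begin{equation}\label{Eq:upper}
d(y_n,g^n(o))\le(1+o(1))T,\qquad\ell_n\le(2+o(1))T .
\end{equation}

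\smallskip
{\sl Step 2: a lower bound for $\ell_n$.}
Along the geodesic from $(o,0)$ to $(o,n)$, the second coordinate changes by $n$. Hence this geodesic contains a point $(y,s)$ with $n\phi(y)\le\ell_n$. For large $n$, \eqref{Eq:upper} gives $\phi(y)\le3Te^{-\lambda}$. Keeping only the $i$-th term of \eqref{Eq:phi}, we find
\[
b_i(y)\le i!\,(\lambda_i-\lambda)+i!\log(3\cdot2^iT)=-T+O(\sqrt T\log T).
\]
Here we used \eqref{Eq:T} and $2^i\le2\,k!$. The projection of the geodesic to $X$ is a loop based at $o$ which passes through $y$. Therefore
\begin{equation}\label{Eq:lower}
\ell_n\ge2d(o,y)\ge-2b_i(y)\ge(2-o(1))T .
\end{equation}

\smallskip
{\sl Step 3: the limit set.}
Consider the triangle in $Y$ with vertices $o$, $y_n$, $g^n(o)$. By \eqref{Eq:y}, \eqref{Eq:upper} and \eqref{Eq:lower}, its sides at $o$ have lengths $(1+o(1))T$ and $(2+o(1))T$, and the third side has length at most $(1+o(1))T$. So its comparison angle at $o$ tends to $0$. By the $\CAT$ inequality, for each fixed $r$ the points at distance $r$ from $o$ on these two sides are at distance $o(1)$. Thus $\{g^n(o)\}$ and $\{y_n\}$ have the same cluster points. By \eqref{Eq:y} and Lemma~\ref{Lem:locate}, these are the cluster points of $\{\xi_{i(n)}\}$.

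Clearly $i(n)\to\infty$. Every large integer $k$ is a value of $i(n)$. Indeed, if $\lambda_{k+1}/2\le\log n<\lambda_{k+1}$, then $k(n)=k$ and $\lambda_k\le\lambda/8$, so that
\[
t_k\ge\tfrac78\lambda\,k!>\lambda\,(k-1)!\ge t_{k-1}.
\]
Hence $L(g)=L$. The reflection $(x,s)\mapsto(x,-s)$ conjugates $g$ to $g^{-1}$ and fixes $\overline X$ pointwise, so $L(g^{-1})=L$ as well.\qed

\subsection{Connectedness in the cone topology is not enough}
The next example shows that, in Theorem~\ref{Thm:real}(1), the angle metric cannot be replaced by the cone topology.

\begin{example}\label{Ex:latitude}
Let $X=\Ha^2\times\R$, where $\Ha^2$ is the hyperbolic plane of curvature $-1$, and let $0<\alpha\le\pi/4$. Let $L_\alpha$ be the set of endpoints of the rays which make the angle $\alpha$ with the positive $\R$-direction. It is a circle in the cone topology, and its angular diameter is at most $2\alpha\le\pi/2$. We show that it is not a limit set.

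The Busemann functions of the points of $L_\alpha$ are
\[
(p,t)\mapsto\beta(p)\sin\alpha-t\cos\alpha,
\]
where $\beta$ runs over the Busemann functions of $\Ha^2$. Suppose that $L(f)=L_\alpha$, and let $\{(p_n,t_n)\}$ be an orbit. For each $n$ there is a $\beta$ with $\beta(p_{n+1})-\beta(p_n)=d(p_n,p_{n+1})$. Theorem~\ref{Thm:Wolff} then gives
\[
d(p_n,p_{n+1})\le(t_{n+1}-t_n)\cot\alpha .
\]
In particular, $\{t_n\}$ is non-decreasing, and its increments are bounded because $f$ is nonexpansive. Since $L(f)=L_\alpha$, we have $t_n\to+\infty$ and $d(p_0,p_n)/t_n\to\tan\alpha$.

It follows that there are $c,C>0$ such that, for large $n$, the angle at $p_0$ between $p_n$ and $p_{n+1}$ is at most $Ce^{-ct_n}(t_{n+1}-t_n)$. These numbers have a finite sum, by comparison with $\int e^{-ct}dt$. Hence $\{p_n\}$ converges in $\partial\Ha^2$ and $L(f)$ is a point, a contradiction.
\end{example}

\section{Limit sets of isometries of Hadamard manifolds}

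It remains to prove Theorem~\ref{Thm:iso}. For the first two parts we apply Theorem~\ref{Thm:real}(2) to flat spaces.

\begin{proof}[Proof of Theorem~\ref{Thm:iso}(1)]
Take $X=\R^m$ and $o=0$. Then $\partial X=S^{m-1}$, the angle metric is the round metric, and $b_\xi(x)=-\langle x,\xi\rangle$. So Theorem~\ref{Thm:real}(2) applies to every continuum $L\subset S^{m-1}$ of diameter at most $\pi/2$.

The series \eqref{Eq:phi} converges locally uniformly on $\mathbb C^m$, so $\phi$ is real analytic. Thus $Y$ is $\R^{m+1}$ with the complete real analytic metric
\[
|dx|^2+\phi(x)^2\,ds^2 .
\]
Differentiating \eqref{Eq:phi} term by term gives $0\le\Hess\phi(u,u)\le\phi$ for every unit vector $u\in\R^m$. Every tangent $2$-plane of $Y$ has an orthonormal basis of the form
\[
u,\qquad v+a\,\phi^{-1}\partial_s,
\]
with $u,v\in\R^m$ and $|a|\le1$. By the curvature formula for warped products \cite{BO}, its sectional curvature is
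\[
-a^2\,\frac{\Hess\phi(u,u)}{\phi}\in[-1,0].
\]

Taking $m=2$ and $L$ an arc gives a three dimensional example. Finally, every finite dimensional continuum embeds in some Euclidean space by the Menger--N\"obeling theorem, and hence in a small cap of some sphere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:iso}(2)]
Limit sets are continua by Theorem~\ref{Thm:Wolff}. Conversely, let
\[
Q:=\{q\in\ell^2:|q_j|\le2^{-j}\text{ for all }j\ge1\},\qquad X:=\{(t,tq):t\ge0,\ q\in Q\}.
\]
Then $X$ is a closed convex subset of the Hilbert space $\R\oplus\ell^2$ in which closed balls are compact. So it is a proper $\CAT$ space. Its boundary is the set of its unit vectors with the usual angle, and is homeomorphic to $Q$ in both topologies. All angles are less than $\pi/2$, because $\|q\|<1$ on $Q$. Every continuum embeds in the Hilbert cube $Q$, so Theorem~\ref{Thm:real}(2) gives the result.
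\end{proof}

In dimension two, a pair of invariant Busemann functions already determines a point.

\begin{proof}[Proof of Theorem~\ref{Thm:iso}(3)]
Let $g$ be a fixed point free isometry of a Hadamard surface $M$, and suppose that $L(g)$ contains two distinct points $\xi$ and $\eta$. By \eqref{Eq:KM}, $\tau(g)=0$. Since $g$ moves the points of its own orbit by a constant amount, it fixes $\xi$ and $\eta$. By \eqref{Eq:character}, it preserves $b_\xi$ and $b_\eta$.

On a Hadamard manifold, $b_\xi$ is of class $C^1$, and $-\nabla b_\xi$ is the unit vector field pointing to $\xi$ \cite{BGS}. Hence $\Sigma:=\{b_\xi=0\}$ is a $C^1$ curve. It is connected, because $M$ retracts onto it along the geodesic lines which end at $\xi$.

At every point, the angle between $\nabla b_\xi$ and $\nabla b_\eta$ is positive, since $\xi\ne\eta$. By Theorem~\ref{Thm:Wolff} it is at most $\pi/2$. So the restriction of $b_\eta$ to $\Sigma$ has no critical point, and is therefore injective. But $o$ and $g(o)$ both lie on $\Sigma$, and $b_\eta(g(o))=b_\eta(o)$. Thus $g(o)=o$, a contradiction.
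\end{proof}

\end{document}
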